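\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Blow-ups of Toric Fano Manifolds]{Toric Fano Manifolds Whose Blow-ups at a Point Are Not Mori Dream Spaces}
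\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the blow-up of a toric Fano manifold at a general point need not be a Mori Dream Space, even when the manifold is K\"ahler--Einstein. We determine, up to an additive constant, how large the index has to be to force finite generation. In dimension $n$, index at least $(n+3)/3$ suffices, while there are infinitely many counterexamples of index $(n-101)/3$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $X$ be a normal $\Q$-factorial complex projective variety whose class group is free of finite rank. By the work of Hu and Keel \cite{HK}, $X$ is a Mori Dream Space (MDS) exactly when its Cox ring
\[
\Cox(X)=\bigoplus_{D\in\Cl(X)}H^0(X,D)
\]
is finitely generated. In that case the nef cone of $X$ is rational polyhedral, and every nef divisor is semiample.

Two standard classes of MDS are toric varieties and Fano manifolds \cite{HK,BCHM}. In either class, blowing up one general point can destroy the property. For Fano manifolds this already happens on a del Pezzo surface of degree one. We consider the varieties which lie in both classes.

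\medskip
\noindent{\bf Question:} Let $X$ be a toric Fano manifold, and let $e$ be the identity of its torus. Is $\Bl_eX$ always a MDS? If not, how much positivity of $-K_X$ is needed?
\medskip

In dimension two the answer is yes, since $\Bl_eX$ is again a del Pezzo surface. For singular toric surfaces the problem goes back to Cutkosky \cite{Cut}, who related it to symbolic powers of monomial primes. Goto, Nishida and Watanabe \cite{GNW} found the first weighted projective planes whose blow-ups are not MDS. Castravet and Tevelev \cite{CT} used them to obtain smooth non-examples, the Losev--Manin spaces of large dimension, which are not Fano.

Many more singular non-examples were then found by Gonz\'alez and Karu \cite{GK,GK2} and by He \cite{He,He2}. Castravet, Laface, Tevelev and Ugaglia \cite{CLTU} constructed toric surfaces whose blow-ups have non-polyhedral effective cones. In the positive direction, Hausen, Keicher and Laface \cite{HKL} studied generators of low multiplicity. Laface and Ugaglia \cite{LU} recently gave criteria for generation in multiplicity one, and applied them to several classes of singular toric Fano varieties. To our knowledge, the smooth Fano case has not been decided.

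In this paper we answer the first part of the Question in the negative, and we answer the second part for the Fano index, up to an additive constant (Theorem \ref{index}). We also show that the Fano condition puts no restriction on the nef cone of the blow-up, or on its Cox ring up to polynomial extension (Theorem \ref{universal}). This leads to K\"ahler--Einstein non-examples (Theorem \ref{ke}). The method is elementary: we transfer known non-examples to Fano manifolds by adding Cox variables. Earlier uses of these operations are listed in Remark \ref{credit}.

\tableofcontents

\section{Main Results}\label{results}

\noindent{\bf Notations and Settings.} The ground field is $\CC$, and toric varieties are projective of dimension at least two. For a toric variety $X$ we write $X'=\Bl_eX$, and $E$ denotes the exceptional divisor. A divisor class on $X$ and its pullback to $X'$ have the same name. The primitive generators of the rays of $X$ are $v_1,\dots,v_r$, and $D_1,\dots,D_r$ are the classes of the invariant prime divisors.

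The {\em index} of a Fano manifold $X$ is the largest integer dividing $-K_X$ in $\Pic(X)$. The {\em pseudo-index} is the least anticanonical degree of a rational curve on $X$. It is at least the index.

Casagrande \cite{Cas} proved that a toric Fano manifold of dimension $n$, Picard number $\rho$ and pseudo-index $\iota$ satisfies
\begin{equation}\label{mukai}
\rho(\iota-1)\le n,\qquad\text{with equality only for }(\PP^{\iota-1})^\rho .
\end{equation}
Finite generation can fail within a fixed distance of this bound.

\begin{theorem}\label{index}\leavevmode
\begin{enumerate}
\item Let $X$ be a toric Fano manifold of dimension $n$ and pseudo-index at least $(n+3)/3$. Then $\Cox(X')$ is a polynomial ring, so $X'$ is a MDS.
\item For all integers $\rho\ge3$ and $\iota\ge4$ there is a toric Fano manifold $X$ of Picard number $\rho$, index $\iota$ and dimension
\[
n=\rho(\iota-1)+104
\]
such that $X'$ is not a MDS. For $\rho=3$ its index is $(n-101)/3$.
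\end{enumerate}
\end{theorem}

The manifolds in (2) are built from the following projective bundles. Theorem \ref{index} and Example \ref{bundle} are proved in Section \ref{indexpf}.

\begin{example}\label{bundle}
For $p\ge48$, $q\ge56$ and $s\ge0$, let $X_{p,q,s}$ be the bundle of one-dimensional quotients of
\[
\oO(7,19)\oplus\oO(15,11)\oplus\oO(26,0)\oplus\oO(0,26)\oplus\oO^{\oplus s}
\]
over $\PP^p\times\PP^q$. Then $X_{p,q,s}$ is a toric Fano manifold, and its blow-up at $e$ is not a MDS. In particular, non-examples exist in every dimension $n\ge107$.
\end{example}

Our second result replaces an arbitrary toric manifold by a Fano one.

\begin{theorem}\label{universal}
Let $X$ be a toric manifold of dimension $d$, let $A\in\Pic(X)$ be ample, and let $\iota\ge d+1$ be an integer. There are a toric Fano manifold $Y$ and a closed embedding $X\subseteq Y$, taking $e$ to $e$, with the following properties.
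\begin{enumerate}
\item Restriction identifies $\Pic(Y)$ with $\Pic(X)$ and $\Pic(Y')$ with $\Pic(X')$. Under this identification, $-K_Y=\iota A$.
\item $\Cox(Y')$ is a polynomial ring in $\dim Y-d$ variables over $\Cox(X')$. In particular, $Y'$ is a MDS if and only if $X'$ is.
\item A class is base point free on $Y'$ if and only if it is base point free on $X'$. In particular, $\Nef(Y')=\Nef(X')$.
\end{enumerate}
\end{theorem}

\begin{proof} See Section \ref{repeat}. \end{proof}

Recall that the Seshadri constant $\varepsilon(A;e)$ is the largest $t$ for which $A-tE$ is nef. Parts (1) and (3) therefore give the following.

\begin{corollary}
In Theorem \ref{universal} we have $\varepsilon(-K_Y;e)=\iota\cdot\varepsilon(A;e)$.
\end{corollary}

The existence of a K\"ahler--Einstein metric does not restore finite generation.

\begin{theorem}\label{ke}
For every integer $\iota\ge1$ there is a K\"ahler--Einstein toric Fano manifold $Y$, with index divisible by $\iota$, such that
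\begin{enumerate}
\item the effective cone of $Y'$ is rational polyhedral;
\item the nef cone of $Y'$ is not polyhedral;
\item some nef line bundle on $Y'$ is not semiample.
\end{enumerate}
\end{theorem}

\begin{proof} See Section \ref{kepf}. \end{proof}

\begin{remark}\label{credit}
Repeating a Cox variable is the simplicial wedge construction of \cite{Ewa,BBCG}. It has been used to construct toric Fano manifolds for other purposes, for instance by Efimov \cite{Efi} and Pearson \cite{Pea}. For weighted projective spaces, adding variables whose degrees are those of monomials in the old ones appears in He's work \cite{He2}. The reduction to a surface in Section \ref{indexpf} is an algebraic form of Castravet and Tevelev's projection along a pair of opposite rays \cite{CT}.
\end{remark}

\begin{remark}
We do not claim that the constant $104$ is optimal, and we do not determine the smallest dimension of a smooth Fano non-example.
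\end{remark}

\section{The Cox Ring of the Blow-up}\label{algebra}

Let $\delta=(\delta_1,\dots,\delta_r)$ be a list of elements of a lattice $\Lambda$. Grade $\CC[x_1,\dots,x_r]$ by $\deg x_i=\delta_i$. For a polynomial $f$, let $\ord f$ be its order of vanishing at the point $\one=(1,\dots,1)$.

\begin{defi}
$R(\delta)$ is the subalgebra of $\CC[x_1,\dots,x_r][T,T^{-1}]$ spanned by the elements $fT^{-m}$, where $f$ is homogeneous, $m\in\Z$ and $\ord f\ge m$.
\end{defi}

The following description is standard; compare \cite{HKL,LU}.

\begin{lemma}\label{cox}
Let $X$ be a $\Q$-factorial toric variety with free class group. Then $\Cox(X')\cong R(D_1,\dots,D_r)$, where $fT^{-m}$ has class $\deg f-mE$.
\end{lemma}

\begin{proof}
The sections of a class $D$ on $X$ are the polynomials of degree $D$. The sections of $D-mE$ on $X'$ are those which vanish to order at least $m$ at $e$. The quotient map from $(\CC^*)^r$ to the torus of $X$ is smooth and takes $\one$ to $e$. Hence the order of a section at $e$ equals the order of the polynomial at $\one$.
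\end{proof}

\begin{lemma}\label{add}
Let $\delta^+$ be obtained from $\delta$ by adding one variable $y$.
\begin{enumerate}
\item If $\deg y=\deg\mu$ for a monomial $\mu$ in $x_1,\dots,x_r$, then
\[
R(\delta^+)=R(\delta)\bigl[(y-\mu)T^{-1}\bigr].
\]
\item If the grading group of $\delta^+$ is $\Lambda\oplus\Z$ and $\deg y=(0,1)$, then $R(\delta^+)=R(\delta)[y]$.
\end{enumerate}
In both cases $R(\delta^+)$ is a polynomial ring in one variable over $R(\delta)$. So it is finitely generated if and only if $R(\delta)$ is.
\end{lemma}

\begin{proof}
For (1), put $t=y-\mu$. A polynomial has a unique expansion $f=\sum_jf_j(x)t^j$. Since $t$ is homogeneous, the $f_j$ are homogeneous whenever $f$ is. The functions $x_1-1,\dots,x_r-1,t$ are coordinates centered at $\one$, so
\[
\ord f=\min_j\,(\ord f_j+j).
\]
Thus, if $f$ is homogeneous with $\ord f\ge m$, then all the coefficients in
\[
fT^{-m}=\sum_j\bigl(f_jT^{-(m-j)}\bigr)(tT^{-1})^j
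\]
lie in $R(\delta)$. The opposite inclusion is clear, and $tT^{-1}$ is transcendental over $R(\delta)$.

For (2), a homogeneous polynomial has the form $y^jf(x)$ with $f$ homogeneous, and its order equals $\ord f$.
\end{proof}

\section{The Interpolation Problem on $\PP(7,15,26)$}\label{plane}

The next proposition is one of the examples of Gonz\'alez and Karu \cite{GK}. We include a proof for completeness. It follows the formulation by interpolation on lattice points in \cite[Prop.~8.6]{Cst} and \cite[Prop.~2.1 and Thm.~2.6(2)]{He}.

\begin{lemma}\label{interp}
Suppose $f=\sum_\alpha c_\alpha x^\alpha$ has $\ord f\ge m$. Then $\sum_\alpha c_\alpha Q(\alpha)=0$ for every polynomial $Q$ of degree less than $m$.
\end{lemma}

\begin{proof}
The sum is the value of $Q(x_1\partial_1,\dots,x_r\partial_r)f$ at $\one$, and this differential operator has order less than $m$.
\end{proof}

\begin{prop}[\cite{GK}]\label{seed}
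Let $P=\PP(7,15,26)$ and $H=\oO_P(1)$. The class $F=105H-2E$ on $P'$ is nef but not semiample. Consequently $R(7,15,26)$ is not finitely generated.
\end{prop}

\begin{proof}
Let $x,y,z$ be the coordinates of $P$. The strict transform $C$ of the irreducible curve $z^2=xy^3$ has class $52H-E$, and it contains the point $[1:0:0]$. We have $H^2=1/2730$, so
\[
F\cdot C=0,\qquad F\cdot E=2,\qquad 52F=105C+E.
\]
Hence $F$ is nef.

Suppose $F$ is semiample. Then for some $k\ge1$ there is a member of $|kF|$ disjoint from $C$. Its equation $f$ has degree $105k$ and $\ord f\ge2k$. Since $f$ does not vanish at $[1:0:0]$, the monomial $x^{15k}$ occurs in $f$.

For a monomial $x^ay^bz^j$ of degree $105k$, put $i=(b-3a+45k)/26$. Multiplying $7a+15b+26j=105k$ by $7$ gives $b-3a\equiv7k\pmod{26}$, so $i$ is an integer. Solving for $a$ and $b$, we get
\[
a=15k-\frac{15i+j}{2},\qquad b=\frac{7i-3j}{2}.
\]
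The monomials of degree $105k$ therefore correspond to the pairs $(i,j)\in\Z^2$ with
\[
i\equiv j\pmod 2,\qquad 0\le j\le\min\{7i/3,\ 30k-15i\}.
\]
These lie in the columns $i=0,\dots,2k$. The columns $i=0$, $1$ and $2k$ contain only $(0,0)$, $(1,1)$ and $(2k,0)$ respectively. So the polynomial
\[
Q(i,j)=\bigl(i+(2k-1)j-2k\bigr)\prod_{l=2}^{2k-1}(i-l)
\]
vanishes at all these pairs except $(0,0)$, where it is nonzero. It has degree $2k-1$ as a function of the exponents. By Lemma \ref{interp}, the coefficient of $f$ at $(0,0)$ is zero. This is the coefficient of $x^{15k}$, a contradiction.

Thus $P'$ is not a MDS, and the last claim follows from Lemma \ref{cox}.
\end{proof}

\section{Proof of Theorem \ref{index}}\label{indexpf}

\subsection{Large pseudo-index}
Suppose the pseudo-index of $X$ is at least $(n+3)/3$. By \eqref{mukai}, either $X$ is a product of three projective spaces, or its Picard number is at most two. We claim that in each case there are Cox variables whose degrees form a basis of $\Pic(X)$, such that every other variable has the degree of a monomial in them.

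For a projective space, or a product of projective spaces, take one variable from each factor. If $X$ has Picard number two, then by Kleinschmidt's classification \cite{Kle} it is the projectivization of a bundle $\bigoplus_i\oO(a_i)$ on a projective space. We may assume that $a_0$ is the largest of the $a_i$. The base variables have degree $(1,0)$, and the fiber variables $x_i$ have degrees $(-a_i,1)$. Take $x_0$ and one base variable $u$. Then $x_i$ has the degree of $u^{a_0-a_i}x_0$, which proves the claim.

A homogeneous polynomial in the chosen variables is a scalar multiple of a monomial. So their algebra $R(\delta)$ is the polynomial ring in these variables and $T$. Lemmas \ref{cox} and \ref{add}(1) now give Theorem \ref{index}(1). \qed

\subsection{Proof of Example \ref{bundle}}
Put $X=X_{p,q,s}$ and $(b_1,b_2,b_3,b_4)=(7,15,26,0)$. Then $X$ is a toric manifold of dimension $p+q+s+3$. Its Picard group has the basis $H_1,H_2,\xi$, given by the two hyperplane classes and the tautological class. These classes are nef and their sum is ample, because the vector bundle is globally generated. In this basis the Cox variables have the following degrees.
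\begin{center}
\begin{tabular}{l|c}
variables & degree\\\hline
$u_0,\dots,u_p$ & $(1,0,0)$\\
$w_0,\dots,w_q$ & $(0,1,0)$\\
$x_i$, for $1\le i\le4$ & $(-b_i,\ b_i-26,\ 1)$\\
$y_1,\dots,y_s$ & $(0,0,1)$
\end{tabular}
\end{center}
Adding up all the degrees gives
\begin{equation}\label{anti}
-K_X=(p-47)H_1+(q-55)H_2+(s+4)\xi .
\end{equation}
The three coefficients are positive, so $X$ is Fano.

Let $R_6$ be the algebra $R(\delta)$ of the six variables $u_0,w_0,x_1,\dots,x_4$. Every other variable has the degree of $u_0$, of $w_0$, or of $u_0^{26}x_3$. By Lemmas \ref{cox} and \ref{add}(1), $\Cox(X')$ is a polynomial ring over $R_6$. Let $R_4$ be the algebra $R(\delta)$ of $x_1,\dots,x_4$ with degrees $(b_i,1)\in\Z^2$. We construct surjective homomorphisms
\[
R_6\longrightarrow R_4\longrightarrow R(7,15,26).
\]

The linear form $(c_1,c_2,c_3)\mapsto c_1+c_2+26c_3$ has value $1$ on the degrees of $u_0$ and $w_0$, and value $0$ on the degree of each $x_i$. Giving $T$ degree zero, we obtain a nonnegative grading of $R_6$. Its part of degree zero consists of the elements which involve neither $u_0$ nor $w_0$. A polynomial in $x_1,\dots,x_4$ is homogeneous for the degrees in the table exactly when it is homogeneous for the degrees $(b_i,1)$. So the part of degree zero is $R_4$, and the projection to it is the first surjection.

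For the second, set $x_4=1$. Let $f$ have bidegree $(c,k)$ and put $g=f(x_1,x_2,x_3,1)$. Since $b_4=0$, the polynomial $g$ has degree $c$ for the weights $7,15,26$, and
\[
f=x_4^k\,g(x_1/x_4,\ x_2/x_4,\ x_3/x_4).
\]
The functions $x_1/x_4,\ x_2/x_4,\ x_3/x_4,\ x_4$ are local coordinates at $\one$, so $\ord f=\ord g$. Conversely, the displayed formula lifts any weighted homogeneous $g$ when $k$ is large. Hence $x_4\mapsto1$ maps $R_4$ onto $R(7,15,26)$.

By Proposition \ref{seed}, $R_6$ is not finitely generated, and neither is $\Cox(X')$. \qed

\subsection{Prescribing the index}
Given $\iota\ge4$, take $p=\iota+47$, $q=\iota+55$ and $s=\iota-4$. Then $X_{p,q,s}$ has dimension $3(\iota-1)+104$, and by \eqref{anti} its anticanonical class is $\iota(H_1+H_2+\xi)$. So
\[
X=X_{p,q,s}\times(\PP^{\iota-1})^{\rho-3}
\]
is a toric Fano manifold with the Picard number, index and dimension required in Theorem \ref{index}(2). For each factor $\PP^{\iota-1}$, apply Lemma \ref{add}(2) to its first variable and Lemma \ref{add}(1) to the others. This shows that $\Cox(X')$ is a polynomial ring over $\Cox(X'_{p,q,s})$, so it is not finitely generated. \qed

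\section{Proof of Theorem \ref{universal}}\label{repeat}

Let $X$ be a toric manifold, and fix a list $k=(k_1,\dots,k_r)$ of positive integers. The torus $G=\Hom(\Pic(X),\CC^*)$ acts on
\[
V=\CC^{k_1}\oplus\dots\oplus\CC^{k_r},
\]
with the character $D_i$ on the $i$-th summand. Let $U\subset V$ be the set of points $p=(p_1,\dots,p_r)$ for which $\{v_i\mid p_i=0\}$ is the set of ray generators of a cone of the fan. Define
\[
X(k)=U/G.
\]
For $k=(1,\dots,1)$ this is the usual quotient presentation of $X$. Let $\one_i=(1,\dots,1)\in\CC^{k_i}$, and let $V_0\cong\CC^r$ be the span of $\one_1,\dots,\one_r$.

\begin{lemma}\label{wedge}
The quotient $Y=X(k)$ is a toric manifold, and $(U\cap V_0)/G$ is a closed copy of $X$ in $Y$ with the same identity point. Restriction identifies $\Pic(Y)$ with $\Pic(X)$, and every ample class on $X$ is ample on $Y$. Moreover, $\Cox(Y)=\CC[V]$ and $-K_Y=\sum_ik_iD_i$.
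\end{lemma}

\begin{proof}
We use the description of toric varieties as GIT quotients \cite[Chapters 5, 14 and 15]{CLS}. Let $A$ be an ample class on $X$, viewed as a character of $G$. A point $p\in V$ is $A$-semistable exactly when $A$ lies in the cone spanned by the $D_i$ with $p_i\ne0$. This condition depends only on the set $\{i\mid p_i\ne0\}$, and so does the stabilizer of $p$.

When all $k_i=1$, the semistable locus is $U$ and the action on it is free, since $A$ is ample and $X$ is smooth. Hence the same holds for every $k$. No nontrivial nonnegative combination of the $D_i$ is zero, so $\CC[V]^G=\CC$. It follows that $Y$ is a smooth projective toric variety, and that $A$ descends to an ample class on $Y$.

A point outside $U$ has $p_i=0$ for at least two indices $i$. So $V\setminus U$ has codimension at least two. Therefore $\Pic(Y)$ is the character group of $G$, and $\Cox(Y)=\CC[V]$. The class $-K_Y$ is the sum of the degrees of the variables. Finally, $U\cap V_0$ is closed and $G$-stable in $U$, contains $\one$, and has quotient $X$.
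\end{proof}

The strict transform of $X$ in $Y'$ is $X'$, and the exceptional divisor of $Y'$ restricts to that of $X'$. So restriction also identifies $\Pic(Y')$ with $\Pic(X')$.

\begin{prop}\label{transfer}
Let $Y=X(k)$.
\begin{enumerate}
\item $\Cox(Y')$ is a polynomial ring in $\sum_i(k_i-1)$ variables over $\Cox(X')$, and restriction of sections from $Y'$ to $X'$ is surjective in every class.
\item A class is base point free on $Y'$ if and only if it is base point free on $X'$. Hence $Y'$ and $X'$ have the same semiample classes and the same nef cone.
\item If all $k_i\ge2$, then the effective cone of $Y'$ is spanned by $E$ and the classes $D_i-E$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x_{i1},\dots,x_{ik_i}$ be the coordinates on $\CC^{k_i}$. By Lemmas \ref{cox} and \ref{add}(1), $\Cox(Y')$ is the polynomial ring over $\Cox(X')$ in the elements $(x_{ij}-x_{i1})T^{-1}$ with $j\ge2$. Restriction to $X'$ sends these elements to zero and is the identity on $\Cox(X')$.

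(2) Let $W$ be the vector group of linear automorphisms of $V$ of the form
\[
p_i\longmapsto p_i+\ell_i(p_i)\one_i\qquad(1\le i\le r),
\]
where $\ell_i$ is a linear form on $\CC^{k_i}$ with $\ell_i(\one_i)=0$. Its fixed subspace is $V_0$. The group $W$ commutes with $G$ and preserves $U$. So it acts on $Y$ fixing $e$, and the action lifts to $Y'$. We claim that every fixed point of $W$ in $Y'$ lies on $X'$.

First take a fixed point outside $E$, represented by $p\in U$. The orbit $Wp$ lies in $Gp\cong G$. A morphism from a vector group to a torus is constant. Hence $W$ fixes $p$, and $p\in V_0$.

Next take a fixed point in $E$, that is, a $W$-stable line in $T_eY$. As $W$ is unipotent, it fixes this line pointwise. Let $\mathfrak g\subset V_0$ be the tangent space at $\one$ to the orbit of $G$. Then $T_eY=V/\mathfrak g$ and $T_eX=V_0/\mathfrak g$. If $p\in V$ represents a generator of the line, then $\ell_i(p_i)\one_i\in\mathfrak g$ for each $i$ and each $\ell_i$. The image of $\one_i$ in $T_eX$ is the tangent vector of the one-parameter subgroup $v_i$, which is nonzero. So $\ell_i(p_i)=0$ for all $i$ and $\ell_i$, which means $p\in V_0$. The line is therefore tangent to $X$, and the claim follows.

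Now let $L$ be base point free on $X'$, and let $B$ be its base locus on $Y'$. By (1), $B$ is disjoint from $X'$. The connected group $W$ acts trivially on $\Pic(Y')$, so it preserves $B$. If $B$ were nonempty, it would contain a fixed point of $W$ by Borel's fixed point theorem, contrary to the claim. So $L$ is base point free on $Y'$. The converse follows by restriction. The nef cones agree because the nef cone of a projective variety is the closure of the cone spanned by its semiample classes.

(3) The class $D_i-E$ has the section $(x_{i2}-x_{i1})T^{-1}$. Conversely, let $f\ne0$ be homogeneous of degree $D$ with $\ord f\ge m$. Then $f$ contains a monomial of total degree at least $m$. If this monomial has degree $\alpha_i$ in the variables of $\CC^{k_i}$, then
\[
D-mE=\sum_i\alpha_i(D_i-E)+\Bigl(\sum_i\alpha_i-m\Bigr)E,
\]
and all the coefficients are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
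Let $\Delta$ be the lattice polytope of $A$. The sum of $d+1$ affinely independent vertices of $\Delta$ and of any $\iota-d-1$ further vertices, with repetitions allowed, is an interior lattice point of $\iota\Delta$. The corresponding section of $\iota A$ vanishes on every invariant prime divisor. Thus $\iota A=\sum_ik_iD_i$ with all $k_i\ge1$.

Let $Y=X(k)$. By Lemma \ref{wedge}, $-K_Y=\iota A$ is ample. Since $\dim Y-d=\sum_i(k_i-1)$, Proposition \ref{transfer} gives the remaining statements.
\end{proof}

\section{Proof of Theorem \ref{ke}}\label{kepf}

We need two published results. By Mabuchi \cite{Mab} and Wang and Zhu \cite{WZ}, a toric Fano manifold is K\"ahler--Einstein if and only if the barycenter of its anticanonical polytope is the origin. By Castravet, Laface, Tevelev and Ugaglia \cite{CLTU}, there is a complex projective toric surface $P_1$ such that the pseudoeffective cone of $P_1'$ is not polyhedral. Its dual cone $\Nef(P_1')$ is then not polyhedral either.

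As in the work of Batyrev and Selivanova \cite{BS}, we locate the barycenter by symmetry.

\begin{lemma}\label{bary}
Suppose the rays of the toric manifold $X$ come in opposite pairs, and write $v_{i^*}=-v_i$. If $k_{i^*}=k_i$ for all $i$, and $\sum_ik_iD_i$ is ample, then $X(k)$ is a K\"ahler--Einstein Fano manifold.
\end{lemma}

\begin{proof}
It is Fano by Lemma \ref{wedge}. Let $M$ be the character lattice of the torus of $X$. The real span of the character lattice of $X(k)$ is the space of vectors $(u_{ij})$ with $\sum_{i,j}u_{ij}D_i=0$. This condition says that there is some $m\in M\otimes\R$ with
\[
\sum_ju_{ij}=\langle m,v_i\rangle\qquad\text{for all }i.
\]
In this space, the anticanonical polytope is given by $u_{ij}\ge-1$ for all $i,j$.

The space and the polytope are preserved by permutations of the $u_{ij}$ with $i$ fixed. They are also preserved by the involution which exchanges $u_{ij}$ and $u_{i^*j}$ for all $i,j$, since it replaces $m$ by $-m$. So the barycenter is fixed by all these maps. For the corresponding $m$, the involution gives $\langle m,v_i\rangle=\langle m,-v_i\rangle$, so $\sum_ju_{ij}=0$ for each $i$. The permutations show that $u_{ij}$ does not depend on $j$. Hence the barycenter is the origin.
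\end{proof}

\begin{proof}[Proof of Theorem \ref{ke}]
Place the fans of $P_1$ and $P=\PP(7,15,26)$ in $\Z^2$. Take their rays together with all the opposite rays, and resolve opposite cones by opposite subdivisions. This gives a smooth toric surface $X$ with a centrally symmetric fan, and with birational morphisms
\[
X'\to P_1',\qquad X'\to P'.
\]
Pullback by the first identifies $\Nef(P_1')$ with a linear section of $\Nef(X')$, so $\Nef(X')$ is not polyhedral. Pullback by the second takes a Cartier multiple of the class $F$ in Proposition \ref{seed} to a nef line bundle. This bundle is not semiample, because all sections of its powers come from $P'$.

Let $\Delta$ be the polygon of an ample divisor on $X$. The Minkowski sum $\Delta+(-\Delta)$ has the same normal fan, and it is symmetric about the origin. It defines an ample class $\sum_ia_iD_i$ with $a_{i^*}=a_i\ge1$. Put $k_i=2\iota a_i$ and $Y=X(k)$.

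By Lemma \ref{bary}, $Y$ is a K\"ahler--Einstein Fano manifold, and by Lemma \ref{wedge} its index is divisible by $\iota$. Proposition \ref{transfer}(3) gives statement (1). Proposition \ref{transfer}(2) carries the two properties of $X'$ over to $Y'$, which gives statements (2) and (3).
\end{proof}

\end{document}
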